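\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
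\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}

\title{Most Zariski-dense groups contain strongly dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Zariski-dense subgroup of a simple algebraic group in
characteristic zero contains a strongly dense free subgroup, unless its trace
field is totally real and each of its real forms is compact or lies on an
explicit list. Outside this arithmetic class, this answers a question of
Breuillard, Green, Guralnick and Tao. We also show that $G(k)$ contains a
strongly dense free subgroup for every semisimple group $G$ over every field $k$
which is not algebraic over a finite field. The proofs study the three flags
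seen from a branch point of a subgroup of a Schottky group.
\end{abstract}

\maketitle

\sloppy
\section{Introduction}\label{intro}

A subgroup of a semisimple algebraic group $G$ is {\em strongly dense} when any
two of its elements either commute or generate a Zariski-dense subgroup of $G$.
The notion is due to Breuillard, Green, Guralnick and Tao \cite{BGGT}. They
constructed strongly dense free subgroups over sufficiently large fields, and
asked whether the Tits alternative \cite{Tits} can be strengthened accordingly:
must a Zariski-dense subgroup contain a strongly dense free subgroup? (In
positive characteristic, locally finite groups have to be set aside.) In this
note we answer the question in characteristic zero outside one explicit class of
arithmetic situations, and we determine the fields over which strongly dense
free subgroups exist.

We need some terminology. Semisimple groups are connected and nontrivial,
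{\em simple} means simple over the algebraic closure, and free groups are
nonabelian. Call a real simple Lie algebra, or a group with that Lie algebra,
{\em narrow} if it is isomorphic to one of
\[
\fso(p,q),\ \ \fsu(p,q),\ \ \fsp(p,q)\quad(q>2p\geqslant 2),\qquad
\fsp(1,2),\ \ \fsl_3(\HH),\ \ \ff_{4(-20)},\ \ \fe_{6(-26)}.
\]
If $\Gamma$ is Zariski-dense in a simple group $G$ in characteristic zero, its
{\em trace field} is $K=\Q(\tr\Ad\,\Gamma)$. By Vinberg \cite{Vinberg}, the
adjoint group of $G$ has a $K$-form whose $K$-points contain $\Ad\,\Gamma$. The
{\em real forms of $\Gamma$} are the real groups obtained from this form through
the embeddings $K\to\R$. Our main results are:

\begin{theorem}\label{thm:char0}
Let $\Gamma$ be a Zariski-dense subgroup of a simple algebraic group in
characteristic zero. Then $\Gamma$ contains a strongly dense free subgroup,
except possibly when its trace field is a totally real algebraic extension of
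$\Q$ and each of its real forms is compact or narrow.
\end{theorem}

\begin{theorem}\label{thm:fields}
Let $G$ be a semisimple group over a field $k$. Then $G(k)$ contains a strongly
dense free subgroup if and only if $k$ is not algebraic over a finite field.
\end{theorem}

The closest earlier result is that of Breuillard, Guralnick and Larsen
\cite{BGL}, who obtained strongly dense free subgroups over fields of
transcendence degree at least $1$ in characteristic zero, and at least $2$ in
positive characteristic. Theorem~\ref{thm:fields} adds the remaining fields,
among them $\Q$ and $\mathbb F_p(t)$, and allows any $k$-form of $G$. For
instance, for each $n\geqslant3$ there is a free group of rational rotations of
$\R^n$ in which every non-commuting pair generates a dense subgroup of $\SO(n)$.
In another direction, Long, Reid and Wolff \cite{LRW} showed that generic
Hitchin representations in $\SL_n(\R)$ are strongly dense; see \cite{Jung} and
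\cite{Lee} for orbifold and $3$-manifold groups. Their argument discards
countably many proper subvarieties, so it cannot locate an example inside a
prescribed countable group. Here a single subvariety is discarded.

Both theorems come from the following result and its proof.

\begin{theorem}\label{thm:local}
A Zariski-dense subgroup $\Gamma$ of $G$ contains a strongly dense free subgroup
in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $G$ is a semisimple real algebraic group with no compact or narrow simple
factor, and $\Gamma\subset G(\R)$.
\item $G$ is a simple group over a field $k$ with an absolute value,
$\Gamma\subset G(k)$, and some semisimple element $a\in\Gamma$ satisfies
$|\alpha(a)|\neq1$ for every root $\alpha$.
\end{enumerate}
\end{theorem}

By Borel density, (a) covers all lattices in these real groups. Part (b) covers
$\SL_n(\mathbb F_q[t])$, which contains companion matrices whose Newton polygon
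has $n$ distinct slopes. For $\SL_3$ it settles the question in every
characteristic.

\begin{corollary}\label{cor:SL3}
Over any field, a Zariski-dense subgroup of $\SL_3$ which is not locally finite
contains a strongly dense free subgroup.
\end{corollary}

We do not settle the question of \cite{BGGT} in full. In positive characteristic
we do not treat arbitrary Zariski-dense subgroups. In the case left out of
Theorem~\ref{thm:char0} we know of no counterexample, but the method has a real
limitation: it uses only three points of a limit set, and any three points at
infinity of hyperbolic space lie on a circle. In particular it says nothing
about $\SO(n,1)(\Z)$ for $n\geqslant3$.

The Schottky groups below are those of Tits \cite{Tits} and Benoist
\cite{Benoist}. For $\SL_3$, the subvariety we discard is detected by the triple
ratio of three flags (see \cite{FG}). The count in Lemma~\ref{lem:count} is
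analogous to the use of fixed point spaces in the study of topological
generation \cite{BGG}.

\section{Proofs.}

\noindent Everything turns on the following observation:

\medskip

\noindent{\em The minimal tree of a nonabelian subgroup of a free group has a
branch point. So, in a Schottky group, every nonabelian subgroup has a conjugate
whose limit set comes close to three of the four fixed flags of the generators.}

\medskip

It then remains to show that the limit set of a subgroup which is not
Zariski-dense cannot contain a general triple of flags.

We first fix notation. Free subgroups lift through isogenies, so we may assume
that $G$ is adjoint. We view $G$ as a group over a field $\Omega$ which is
algebraically closed and complete for a nontrivial absolute value, and we work
in two settings at once.
\begin{itemize}
\item[(V)] Here $G_*=G(\Omega)$, $P$ is a Borel subgroup, $T\subset P$ is a
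maximal torus, and $\fa=X_*(T)\otimes\R$.
\item[(R)] Here $\Omega=\C$, the group $G$ is defined over $\R$ without compact
factors, and $G_*=G(\R)$. We let $P$ be a minimal parabolic $\R$-subgroup,
$A\subset P$ a maximal split torus, $T\supset A$ a maximal torus, and
$\fa=X_*(A)\otimes\R$, which we identify with the Lie algebra of $A(\R)$.
\end{itemize}
Let $X=G/P$ be the variety of conjugates of $P$, which we call flags. The pairs
of opposite flags form a dense open $G$-orbit in $X^2$.

A real cocharacter $\nu$ of a torus of $G$ defines a parabolic subgroup
$P(\nu)$, whose roots are those which are nonnegative on $\nu$. For $g\in G_*$,
choose a torus containing the semisimple part $g_s$, and define $\nu_g$ by
$\langle\chi,\nu_g\rangle=\log|\chi(g_s)|$ for all characters $\chi$. The
conjugate $\lambda(g)$ of $\nu_g$ in the closed positive chamber of $\fa$ is the
Jordan projection of $g$. We put
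\[
\mu(g)=\lambda(g)+\lambda(g^{-1}).
\]
This vector lies in the fixed space $\fa^\iota$ of the opposition involution
$\iota$. The element $g$ is {\em loxodromic} if $\lambda(g)$ is in the open
chamber. In that case $g$ is semisimple, and $g^+=P(\nu_g)$ and
$g^-=P(-\nu_g)$ are opposite flags.

We use the usual irreducible representations $V_1,\dots,V_l$ of $G$ whose
highest weight lines are fixed by $P$, and whose highest weights
$\chi_1,\dots,\chi_l$ restrict to positive multiples of the fundamental weights
of $\fa$ (see \cite{Benoist}). The spectral radius of $g\in G_*$ on $V_j$ is
$e^{\chi_j(\lambda(g))}$. Moreover $g$ is loxodromic if and only if it is
proximal on every $V_j$, meaning that it has a simple eigenvalue of strictly
largest absolute value. The natural injection $X\to\prod_j\PP(V_j)$ sends $g^+$
to the tuple of attracting lines of $g$. We give $X$ the induced metric
topology, in which Zariski-closed sets are closed.

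Say that $H\subset G_*$ is of {\em Schottky type} if it is free, its nontrivial
elements are loxodromic, and every $H$-orbit in the set
\[
\Lambda_H=\{h^+ : h\in H,\ h\neq1\}
\]
is dense in $\Lambda_H$.

\begin{lemma}\label{lem:pingpong}
Let $\Gamma\subset G_*$ be Zariski-dense and let $a\in\Gamma$ be loxodromic. Let
$\mathcal U\subset\fa^\iota$ be an open cone containing $\mu(a)$, and let
$D\subsetneq X^3$ be Zariski-closed and $G$-invariant. Then $\Gamma$ has a free
subgroup $F$ such that $\mu(h)\in\mathcal U$ for all $h\neq1$ in $F$, and such
that every nonabelian subgroup $H\subset F$ is of Schottky type and satisfies
$\Lambda_H^3\not\subset D$.
\end{lemma}

\begin{proof}
We may assume that $D$ is invariant under permutations and contains the triples
which are not pairwise opposite. Put $b=\gamma a\gamma^{-1}$ and
$S=\{a^{\pm1},b^{\pm1}\}$. We choose $\gamma\in\Gamma$ so that:
\begin{itemize}
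\item no three of the flags $a^+,a^-,b^+,b^-$ form a triple in $D$;
\item for $s,t\in S$ with $t\neq s^{-1}$, and for each $j$, the attracting line
of $t$ in $V_j$ is not in the repelling hyperplane of $s$.
\end{itemize}
These are finitely many nonempty Zariski-open conditions on $\gamma$. For the
first, note that each triple involves both $a^\pm$ or both $b^\pm$, and that
$\{x:(a^+,a^-,x)\in D\}\neq X$ because the orbit of $(a^+,a^-)$ is dense in
$X^2$. For the second, use the irreducibility of $V_j$.

Choose small disjoint closed balls $B_s\subset\prod_j\PP(V_j)$ around the points
$s^+$, so that both conditions hold uniformly when each $t^+$ is replaced by any
point of $B_t$. On $V_j$, the $n$-th power of $s$ divided by the $n$-th power of
its top eigenvalue tends to a projection of rank one. So there is a constant $C$
such that the following holds for all large $n$ and all $t\neq s^{-1}$. The
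element $s^n$ maps $B_t$ into the interior of $B_s$, it is $\frac12$-Lipschitz
there in each coordinate, and it multiplies the norm of a vector of $V_j$ lying
over $B_t$ by a factor between $C^{-1}e^{n\chi_j(\lambda(s))}$ and
$Ce^{n\chi_j(\lambda(s))}$.

By ping-pong, $a^n$ and $b^n$ freely generate a group $F$. A cyclically reduced
word $w=s_1^n\cdots s_m^n$ contracts $B_{s_1}$ into its interior, so it has an
attracting fixed point there. Hence $w$ is proximal on each $V_j$, that is,
loxodromic, and $w^+\in B_{s_1}$. The norm estimate gives
$\lambda(w)=n\sum_i\lambda(s_i)+O(m)$, uniformly in $n$. As $\mu(s)=\mu(a)$ for
all $s\in S$, we obtain
\[
\mu(w)=nm\bigl(\mu(a)+O(1/n)\bigr),
\]
which lies in $\mathcal U$ if $n$ is large enough.

For $h\neq1$ in $F$, let $h^\infty$ be the attracting end of $h$ in the Cayley
tree of $F$, viewed as an infinite reduced word. By the above, $h^+\in B_s$ when
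$h^\infty$ begins with $s^n$, and two flags $h_1^+,h_2^+$ are at distance
$O(2^{-m})$ when $h_1^\infty$ and $h_2^\infty$ share their first $m$ letters.
Thus $h^\infty\mapsto h^+$ is equivariant and continuous. A nonabelian subgroup
$H$ acts minimally on its limit set in the boundary of the tree, so $H$ is of
Schottky type.

Finally, the minimal subtree of $H$ has a vertex of valence at least three.
Since $D$ is invariant, we may conjugate $H$ in $F$ and assume that this vertex
is the identity. The ends $h^\infty$ with $h\in H$ are dense in the limit set of
$H$. Therefore $\Lambda_H$ meets three of the balls $B_s$, which gives a triple
outside $D$.
\end{proof}

We now turn to the triples which come from proper subgroups. For a closed
connected subgroup $M\subset G$ and a loxodromic element $h\in M$, let
$n_+(h)$, $n_0(h)$ and $n_-(h)$ be the numbers of eigenvalues of $h$ on
$\fg/\fm$ of absolute value greater than, equal to, and less than $1$.

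\begin{lemma}\label{lem:count}
For each closed connected subgroup $M\subsetneq G$ there is a $G$-invariant
Zariski-closed set $D_M\subsetneq X^3$, depending only on the conjugacy class of
$M$, with the following property. If $H\subset M$ is of Schottky type and
\begin{equation}\label{eq:third}
3\,n_0(h)<\dim G/M
\end{equation}
for some $h\neq1$ in $H$, then $\Lambda_H^3\subset D_M$.
\end{lemma}

\begin{proof}
As $\nu$ runs over the real cocharacters of a maximal torus of $M$, only
finitely many subgroups $P(\nu)$ occur. Hence the flags $h^+$, for $h\in M$
loxodromic, lie in finitely many $M$-orbits. Let $D_M$ be the union of the
Zariski closures of the sets $G\cdot(Y_1\times Y_2\times Y_3)$, where the $Y_i$
run over those of these orbits whose codimension in $X$ exceeds
$\frac13\dim G/M$. Each such set has dimension at most
\[
\dim G/M+\dim Y_1+\dim Y_2+\dim Y_3<3\dim X,
\]
so $D_M\neq X^3$.

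The dimension of $M\cap P(\nu_h)$ is that of the sum of the nonnegative weight
spaces of $\nu_h$ in $\fm$ \cite[Proposition 2.1.8]{CGP}. So the orbit
$M\cdot h^+$ has codimension $n_-(h)$ in $X$, and $M\cdot h^-$ has codimension
$n_+(h)$. For each $d$, the set $\{x:\dim M\cdot x\leqslant d\}$ is closed and
$H$-invariant. As $H$ is of Schottky type, this set either contains $\Lambda_H$
or is disjoint from it. Thus the orbits of all points of $\Lambda_H$ have the
same codimension $c$, and $c=n_-(h)=n_+(h)$. Now $2c+n_0(h)=\dim G/M$, so
\eqref{eq:third} gives $c>\frac13\dim G/M$.
\end{proof}

\begin{lemma}\label{lem:third}
Suppose that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $G$ is simple and $P$ is a Borel subgroup, in either setting;
\item we are in setting {\rm(R)}, and $G(\R)$ is a complex simple group of rank
at least $2$;
\item we are in setting {\rm(R)}, and $G(\R)$ has Lie algebra $\fsl_m(\HH)$ with
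$m\geqslant4$.
\end{enumerate}
Then, over $\Omega$, the group $G$ has finitely many conjugacy classes of
maximal proper closed connected subgroups $M$, and \eqref{eq:third} holds for
each such $M$ and each loxodromic $h\in M\cap G_*$.
\end{lemma}

\begin{proof}
A simple algebraic group, in any characteristic, has finitely many conjugacy
classes of maximal closed subgroups of positive dimension
\cite[Corollary 3]{LS}. If $G$ is simple, then $M$ is the identity component of
its normalizer, which is such a subgroup. This gives finiteness in (i) and
(iii). Also, $M$ is either parabolic or reductive \cite{BT}.

(i) Let $r$ and $r_M$ be the ranks of $G$ and $M$. The centralizer of $\nu_h$ in
$G$ is a maximal torus, so $n_0(h)=r-r_M$. There is nothing to prove if $r_M=r$,
so assume that $1\leqslant r_M<r$. Then $M$ is reductive. If $N$ and $N_M$ are
the numbers of positive roots of $G$ and $M$, then \eqref{eq:third} reads
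\[
N_M-r_M<N-r .
\]
This is clear in type $A_2$, where $r_M=1$ and $N_M\leqslant1$. Suppose that it
fails in some other type. Let $U$ be the unipotent radical of $h^+$. It contains
a maximal unipotent subgroup $U_M$ of $M$. In every characteristic, the derived
group of a maximal unipotent subgroup of a reductive group is the product of the
root groups of the non-simple positive roots, by the commutator relations in
rank two. Hence
\[
\dim[U_M,U_M]\geqslant N_M-r_M\geqslant N-r=\dim[U,U],
\]
and so $[U,U]\subset M$. The same holds for the unipotent radical of $h^-$.
Therefore $M$ contains the image of the coroot of every non-simple positive
root. In an irreducible root system other than $A_1$ and $A_2$, these roots span
the ambient space. (In rank at least three, use $\alpha+\beta$, $\beta+\gamma$
and $\alpha+\beta+\gamma$ for each connected chain $\alpha,\beta,\gamma$ of
simple roots. In types $B_2$ and $G_2$ there are at least two of them.) So
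$r_M=r$, a contradiction.

(ii) Over $\C$ we have $G=S\times S$ with $S$ simple of rank $r\geqslant2$. The
group $M$ is $M_1\times S$ or $S\times M_1$ with $M_1$ maximal in $S$, or else
the graph of an automorphism of $S$. The first two cases follow from (i). The
graphs form finitely many conjugacy classes, and for them $n_0(h)=r$ and
$\dim G/M=\dim S>3r$.

(iii) We may work in $\SL(V)$ with $V=\C^{2m}$. The cocharacter $\nu_h$ has $m$
distinct weights on $V$, each of multiplicity two, so its centralizer has
dimension $4m-1$. By Dynkin \cite{Dynkin} there are four possibilities.

If $M$ is the stabilizer of a subspace $W$ of dimension $d$, then
$\fg/\fm=\Hom(W,V/W)$. Here $n_0(h)\leqslant\min(d,2m-d)$, while
$\dim G/M\geqslant m\min(d,2m-d)$.

If $M$ is $\Sp(V)$ or $\SO(V)$, then $\fg/\fm$ is a summand of $\Lambda^2V$ or
$S^2V$ with a trivial complement of dimension one. Here $n_0(h)\leqslant2m$, and
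$6m<2m^2-m-1\leqslant\dim G/M$.

In the two other cases we use $n_0(h)\leqslant4m-2$, so that it suffices to have
$\dim M<4m^2-12m+5$. If $M$ preserves a tensor decomposition, then
$\dim M\leqslant m^2+2$, which is enough for $m\geqslant4$. Otherwise $M$ is
simple, and $V$ is an irreducible module which is not self-dual. Then $M$ has
type $A_l$, $D_l$ with $l\geqslant5$ odd, or $E_6$. The smallest such modules,
other than the standard modules of type $A$, have dimension $6$ for $A_2$, $10$
for $A_3$, $l(l+1)/2$ for $A_l$ with $l\geqslant4$, $2^{l-1}$ for $D_l$, and
$27$ for $E_6$. It follows that $\dim M\leqslant3\dim V=6m$, and $\dim V=8$ does
not occur, since the next dimension for $A_2$ is $10$. So $m\geqslant5$, and
then $6m<4m^2-12m+5$.
\end{proof}

By the classification of real simple Lie algebras \cite{Helgason}, those which
are neither compact, nor narrow, nor covered by Lemma~\ref{lem:third} are
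\begin{equation}\label{eq:rest}
\begin{gathered}
\fso(p,q)\ \ (p+3\leqslant q\leqslant2p),\qquad
\fsu(p,q)\ \ (p+2\leqslant q\leqslant2p),\\
\fsp(p,q)\ \ (2\leqslant p\leqslant q\leqslant2p),\qquad
\fso^*(2n)\ \ (n\geqslant5),\\
\fe_{6(-14)},\quad\fe_{7(-5)},\quad\fe_{7(-25)},\quad\fe_{8(-24)}.
\end{gathered}
\end{equation}
(Recall that $\fsl_2(\C)$, $\fsl_2(\HH)$, $\fsp(1,1)$, $\fso^*(6)$ and
$\fso^*(8)$ are narrow, by the isomorphisms in low dimension.) Their restricted
root systems have type $B$, $C$, $BC$ or $F_4$, so $\iota$ is trivial.

For these algebras we use a different argument. In the next lemma $\fg$ denotes
the real Lie algebra. Let $\fg_\alpha$ be its restricted root spaces, let
$\fu=\bigoplus_{\alpha>0}\fg_\alpha$, and let $\theta$ be a Cartan involution
equal to $-1$ on $\fa$. Call $Y=\sum_{\alpha>0}Y_\alpha\in\fu$ {\em generating}
if $\fa$ and the vectors $Y_\alpha$, $\theta Y_\alpha$ together generate $\fg$.

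We will use that {\em the Lie algebra of a reductive $\R$-subgroup $M\supset A$
is $\theta$-stable}. Indeed, by Mostow \cite{Mostow} it is stable under some
Cartan involution $\theta'$. After conjugating $\theta'$ by an element of
$M(\R)$, we may assume that $\theta'=-1$ on $\fa$. Then $\theta'$ is conjugate
to $\theta$ under $\exp\fa\subset M$.

\begin{lemma}\label{lem:generate}
Each algebra in \eqref{eq:rest} has a generating element.
\end{lemma}

\begin{proof}
We keep track of the {\em used} roots, those with $Y_\alpha\neq0$. A split
semisimple algebra has a generating element which uses only the simple roots.
This applies to $\ff_{4(4)}$, and to $\fso(p,p)$ for $p\geqslant2$.

Consider $\fso(p,q)$ with $2\leqslant p<q\leqslant2p$, and with restricted roots
$\pm e_i$ and $\pm e_i\pm e_j$. The roots $e_i-e_{i+1}$, together with $\fa$,
produce $\mathfrak{gl}_p(\R)$. As a module over it,
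$\bigoplus_i\fg_{e_i}=\R^p\otimes\R^{q-p}$. Since $q-p\leqslant p$, we can
choose $Y_{e_i}$ for the last $q-p$ indices $i$ so that their second factors
form a basis of $\R^{q-p}$. We then obtain all the spaces $\fg_{\pm e_i}$, and
these generate $\fso(p,q)$.

The other cases follow by repeating one step. Suppose that
$\fg=(\fh\oplus\fc)\oplus\fq$ is a symmetric decomposition of a simple algebra,
where $\fh$ is semisimple and contains $\fa$, the algebra $\fc$ centralizes
$\fh$, and $\fq$ is an irreducible real $\fh$-module. Suppose that $\fh$ has a
generating element which does not use some positive root $\alpha$ with
$\fg_\alpha\neq\fh_\alpha$. Add to it a nonzero vector of $\fg_\alpha\cap\fq$.
The resulting subalgebra contains $\fh$ and meets $\fq$, so it contains the
ideal $\fq+[\fq,\fq]=\fg$.

We apply this to the following symmetric pairs \cite{Berger}. In the first two
rows $2\leqslant p\leqslant q\leqslant2p$, and in the third $n\geqslant5$ and
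$p=\lfloor n/2\rfloor$. In each row, $\fh$ and $\fg$ have the same real rank.
The last column gives the dimensions of $\fh_\alpha$ and $\fg_\alpha$.
\[
\begin{array}{llllll}
\fh&\fg&\fc&\fq\otimes\C&\alpha&\\ \hline
\fso(p,q)&\fsu(p,q)&0&S^2_0\C^{p+q}&2e_1&0,\,1\\
\fsu(p,q)&\fsp(p,q)&\fu(1)&S^2\C^{p+q}\oplus\text{dual}&2e_2&1,\,3\\
\fsu(p,n-p)&\fso^*(2n)&\fu(1)&\Lambda^2\C^n\oplus\text{dual}&e_1+e_2&2,\,4\\
\fso^*(10)&\fe_{6(-14)}&\fu(1)&\mathbf{16}\oplus\text{dual}&e_1&4,\,8\\
\fso^*(12)&\fe_{7(-25)}&\fsu(2)&\mathbf{32}\otimes\C^2&e_1-e_3&4,\,8\\
\ff_{4(4)}&\fe_{6(2)}&0&\mathbf{26}&\text{short}&1,\,2\\
\fe_{6(2)}&\fe_{7(-5)}&\fu(1)&\mathbf{27}\oplus\text{dual}&\text{short}&2,\,4\\
\fe_{7(-5)}&\fe_{8(-24)}&\fsu(2)&\mathbf{56}\otimes\C^2&\text{short}&4,\,8
\end{array}
\]
In each row $\fq$ is irreducible over $\R$. When $\fc=\fu(1)$, this is because
the two complex summands are not isomorphic and are exchanged by conjugation.
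When $\fc=\fsu(2)$, it is because the commutant of $\fh$ on $\fq$ is $\HH$. In
the first five rows, the root $\alpha$ has not been used at an earlier stage of
the construction of $\fh$. In the last three rows, we take three different roots
among the ten non-simple short positive roots of $F_4$.
\end{proof}

\begin{proposition}\label{prop:triples}
Suppose that $G$ is simple in setting {\rm(V)}, or $\R$-simple and not narrow in
setting {\rm(R)}. There are a $G$-invariant Zariski-closed set
$D\subsetneq X^3$ and a finite set $\mathcal V$ of proper subspaces of
$\fa^\iota$, empty in setting {\rm(V)}, with the following property. Let $H$ be
of Schottky type, with connected Zariski closure $L$, and suppose that no
$\mu(h)$ with $h\in H$, $h\neq1$, lies in a member of $\mathcal V$. If
$\Lambda_H^3\not\subset D$, then $L=G$.
\end{proposition}

\begin{proof}
In the cases of Lemma~\ref{lem:third}, take $\mathcal V$ empty, and let $D$ be
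the union of the finitely many sets $D_M$ with $M$ maximal. The claim follows
from Lemma~\ref{lem:count}.

Now suppose that $G$ is on the list \eqref{eq:rest}, so that it is simple. Let
$Z$ be the centralizer of $A$, let $U$ be the unipotent radical of $P$, and let
$P^-\supset Z$ be the flag opposite to $P$. The non-generating elements form a
real algebraic subset of $\fu$, which is proper by Lemma~\ref{lem:generate}. It
is invariant under $Z(\R)$, which is the product of $\exp\fa$ and a group fixed
by $\theta$. Its Zariski closure is therefore a proper $Z$-invariant subvariety
of $\fu\otimes\C$. Let $D_0$ be the Zariski closure of
\[
G\cdot\{(P,P^-,\exp(Y)P^-) : Y\in\fu\text{ is not generating}\}.
\]
Then $\dim D_0\leqslant\dim G/Z+\dim U-1=3\dim X-1$. Let $D$ be the union of
$D_0$, of the set of triples which are not pairwise opposite, and of the sets
$D_Q$ for the proper parabolic $\R$-subgroups $Q$.

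Over $\C$, the group $G$ has finitely many conjugacy classes of semisimple
subgroups \cite{Richardson}. Let $\mathcal M$ be the family of the identity
components of their normalizers. Let $\mathcal V$ be the set of proper subspaces
of $\fa$ of the form $\fa\cap\operatorname{Lie}(T')$, where $T'\subset T$ is a
maximal torus of a member of $\mathcal M$. This set is finite, since conjugate
subtori of $T$ are conjugate under the Weyl group.

Suppose that $L\neq G$, and fix $h\neq1$ in $H$. We must show that
$\Lambda_H^3\subset D$. If $L$ is not reductive, it lies in a proper parabolic
$\R$-subgroup $Q$ \cite{BT}. Then $Q$ contains the centralizer of $\nu_h$, which
is the centralizer of a maximal split torus of $Q$. So $n_0(h)=0$, and
Lemma~\ref{lem:count} applies.

If $L$ is reductive, its derived group is nontrivial. The identity component $M$
of the normalizer of this derived group is a proper reductive $\R$-subgroup
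which contains $L$ and belongs to $\mathcal M$. Conjugating by $G(\R)$, we may
assume that $\nu_h=\lambda(h)$, so that $h^+=P$. A maximal torus $T'$ of $M$
containing $h$ lies in $Z$. It is conjugate into $T$ by an element of $Z(\C)$,
and such an element fixes $\fa$ pointwise. Thus $\fa\cap\operatorname{Lie}(T')$
is either $\fa$ or a member of $\mathcal V$. It contains
$2\lambda(h)=\mu(h)$, so it is $\fa$. Hence $A\subset M$, and $\fm$ is
$\theta$-stable.

The group $M\cap P$ is a minimal parabolic $\R$-subgroup of $M$. So the orbit
$M(\R)\cdot P$ is compact. It is also $H$-invariant and contains $h^+$, so it
contains $\Lambda_H$. By the Bruhat decomposition of $M(\R)$, the points of this
orbit which are opposite to $P$ have the form $uP^-$ with $u\in(M\cap U)(\R)$.
Any pairwise opposite triple in $\Lambda_H$ can therefore be moved by $M(\R)$ to
a triple $(P,P^-,\exp(Y)P^-)$ with $Y\in\fm\cap\fu$. Since $\fa\subset\fm$, all
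the components $Y_\alpha$ lie in $\fm$, and so do the $\theta Y_\alpha$. Thus
$Y$ is not generating, and the triple lies in $D_0$.
\end{proof}

To pass to semisimple groups we have to exclude diagonal subgroups. Write
$G=\prod_iG_i$, where the $G_i$ are the simple factors in setting (V), and the
$\R$-simple factors, assumed not narrow, in setting (R). Let $D_i$ and
$\mathcal V_i$ be given by Proposition~\ref{prop:triples}. Write also
$G=\prod_kS_k$ for the decomposition into simple factors over $\Omega$. Give the
real cocharacter space of each $S_k$ the Weyl-invariant Euclidean norm in which
short coroots have length one, and let $\ell_k(g)$ be the norm of the $k$-th
component of $\mu(g)$.

An isogeny between simple groups sends each coroot to a coroot multiplied by a
power of the characteristic exponent $p$ of $\Omega$. It thus induces a
similarity of cocharacter spaces, with ratio of the form $p^m\sqrt d$, where
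$d\in\{\frac13,\frac12,1,2,3\}$. Let $E$ be the set of quotients of two such
numbers. It is a closed discrete subset of $(0,\infty)$. Call a loxodromic
element $g$ {\em good} if the $G_i$-component of $\mu(g)$ lies in no member of
$\mathcal V_i$, for each $i$, and if $\ell_k(g)/\ell_{k'}(g)\notin E$ whenever
$S_k$ and $S_{k'}$ lie in different factors $G_i$. These conditions say that
$\lambda(g)$ lies in a certain dense open subcone of the positive chamber.

\begin{lemma}\label{lem:good}
A Zariski-dense subgroup $\Gamma\subset G_*$ which contains a good element $a$
contains a strongly dense free subgroup.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pingpong}, taking for $D$ the union of the preimages of the
$D_i$, and for $\mathcal U$ a small cone around $\mu(a)$. We obtain a free group
$F$ whose nontrivial elements are all good. Every nonabelian subgroup of $F$ has
a nonabelian subgroup $H$ of finite index whose Zariski closure $L$ is
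connected. It suffices to show that $L=G$.

The projection of $H$ to $G_i$ is injective, since nontrivial elements of $H$
are loxodromic. Its image satisfies the hypotheses of
Proposition~\ref{prop:triples}, so $L$ maps onto every $G_i$. In particular $L$
is semisimple, and each $S_k$ is the image of exactly one simple factor of $L$,
the others mapping trivially. If $L\neq G$, some simple factor of $L$ maps by
isogenies onto two different factors $S_k$ and $S_{k'}$. These lie in different
$G_i$, because $L$ maps onto each $G_i$. But then $\ell_k(h)/\ell_{k'}(h)\in E$
for all $h\neq1$ in $H$, which contradicts goodness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For (a), we use Benoist's theorem \cite{Benoist}: if $\Gamma$ is a Zariski-dense
subgroup of a real semisimple group, then the closure of the union of the rays
through $\lambda(\Gamma)$ has nonempty interior in $\fa$. So $\Gamma$ contains a
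good element, and Lemma~\ref{lem:good} applies.

For (b), embed $k$ isometrically in a complete algebraically closed field
$\Omega$. We are in setting (V) with $G$ simple, where every loxodromic element
is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char0}]
If the trace field $K$ is algebraic and totally real, then by hypothesis some
real form of $\Gamma$ is neither compact nor narrow. The group $\Ad\,\Gamma$
embeds as a Zariski-dense subgroup of its real points, and
Theorem~\ref{thm:local}(a) applies.

Otherwise, there is $\gamma\in\Gamma$ such that $\tr\Ad\,\gamma$ is not a
totally real algebraic number. Replace $\Gamma$ by a countable Zariski-dense
subgroup containing $\gamma$. Then $G$ and $\Gamma$ are defined over a countable
field, which we embed in $\C$ so that $\tr\Ad\,\gamma\notin\R$. Consider the
Zariski closure of $\Gamma$ in $G(\C)$ viewed as a real algebraic group. Its
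complexified Lie algebra maps onto both factors of $\fg\oplus\bar\fg$, so its
Lie algebra is either $\fg$ or a real form of $\fg$. In the second case
$\Ad\,\gamma$ would preserve this real form, and would have real trace. So
$\Gamma$ is Zariski-dense in the real group $G(\C)$. By Benoist's theorem it
contains a loxodromic element, and Theorem~\ref{thm:local}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
If $k$ is algebraic over a finite field, then $G(k)$ is locally finite. Suppose
that it is not. Choose a maximal $k$-torus $T$, and an infinite finitely
generated subfield $k_0\subset k$ over which $G$ and $T$ are defined. The group
$G(k_0)$ is Zariski-dense in $G$ \cite[18.2 and 18.3]{Borel}. Let $k_1/k_0$ be a
finite Galois extension which splits $T$.

We claim that $k_1$ has an absolute value and a nonzero element $y$ such that
$|y|<1$ and $|\sigma y|=1$ for all $\sigma\neq1$ in $\mathrm{Gal}(k_1/k_0)$. If
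$k_0$ is a number field, take a prime which splits completely in $k_1$ and use
weak approximation. Otherwise, view $k_0$ as a function field in one variable
over a subfield. Let $f$ be the minimal polynomial of a nonzero primitive
element of $k_1/k_0$. Let $\Sigma$ be a nonempty finite set of places of $k_0$
outside which the roots of $f$ and their nonzero differences are units. By weak
approximation there is $c\in k_0$ such that $f(c)/f(0)$ is congruent to $1$ at
every place of $\Sigma$, and is different from $1$. This quotient is not
constant, so it vanishes at some place, which is not in $\Sigma$. At a place of
$k_1$ above it, $f$ has a root $x$ with $|x-c|<1$. The other conjugates of
$y=x-c$ differ from $y$ by units, so they are units. This proves the claim.

Embed $k_1$ isometrically in a complete algebraically closed field $\Omega$. For
$\nu\in X_*(T)$, put
\[
a=\prod_{\sigma\in\mathrm{Gal}(k_1/k_0)}\sigma\bigl(\nu(y^{-1})\bigr)\in T(k_0).
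\]
For every character $\chi$ of $T$ we have
$|\chi(a)|=\prod_\sigma|\sigma y|^{-\langle\chi,\sigma\nu\rangle}
=|y|^{-\langle\chi,\nu\rangle}$. So $\nu_a$ is a positive multiple of $\nu$.
Every nonempty open cone contains an integral cocharacter, so we can choose
$\nu$ for which the image of $a$ in the adjoint group is good in setting (V).
Lemma~\ref{lem:good} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SL3}]
Among the finitely generated subgroups of the given group, choose one, say
$\Gamma$, whose Zariski closure has the largest dimension. This dimension is
positive. By maximality, the identity component of the closure is normalized by
the given group, so it is $\SL_3$. By Tits \cite[\S\S2--4]{Tits}, we may regard
$\Gamma$ as a subgroup of $\SL_3$ over a local field in such a way that some
semisimple element has an eigenvalue of absolute value different from $1$. In
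dimension three, this element or its inverse is proximal. As $\Gamma$ is Zariski
connected and irreducible, \cite[Proposition 3.11]{Tits} provides $a\in\Gamma$
such that $a$ and $a^{-1}$ are both proximal. The three eigenvalues of $a$ then
have distinct absolute values, and Theorem~\ref{thm:local}(b) applies.
\end{proof}

\end{document}
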